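# Real nonlinear eigenvalues under an antilinear symmetry: an exact description at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dohnal and Siegl proved that a simple real eigenvalue of an operator $A$ with an antilinear symmetry persists as a real eigenvalue of $A\psi-\varepsilon f(\psi)=\mu\psi$ for small $\varepsilon$. We remove both simplicity and smallness and obtain a necessary and sufficient condition. For relatively compact nonlinearities of size less than one, the possible sets of real eigenvalues with symmetric eigenfunctions are exactly the closed subsets of the real $\varepsilon$-pseudospectrum that meet every bounded component containing an odd number of eigenvalues of $A$. This gives the optimal persistence threshold. We also prove a sharp local theorem for arbitrary Jordan structure without compactness. Finally, we construct infinitely many real normalized states of the trapped $\mathcal{PT}$-symmetric Gross–Pitaevskii equation at every interaction strength.

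## 1. The problem and previous results

Let $A$ be a closed, densely defined operator with nonempty resolvent set in a separable complex Hilbert space $H$. Let $\mathcal C$ be an antilinear isometric involution commuting with $A$. We call a vector *real* if it is fixed by $\mathcal C$, and a map *real* if it commutes with $\mathcal C$. The real vectors of a space $X$ form $X_{\mathbb R}$. For a real map $f$, consider
$$A\psi-\varepsilon f(\psi)=\mu\psi,\qquad \|\psi\|=1. \tag{1}$$
A *real solution* is one with $\mu\in\mathbb R$ and $\mathcal C\psi=\psi$. Eigenvalues of $A$ are always counted with algebraic multiplicity.

Dohnal and Siegl [1, Theorems 3.1 and 4.4] proved that a simple isolated real eigenvalue continues to a real branch for small $\varepsilon$ if $f$ is locally Lipschitz. They use a linear normalization, and also obtain uniqueness and an expansion. Their Section 3.3 discusses how non-normality restricts the range of $\varepsilon$ in their proof, without determining the true range.

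The strongest related results that I know are the following.

- Chiappinelli, Furi and Pera [2] proved local persistence at semisimple eigenvalues of odd multiplicity in real Banach spaces, for $C^1$ perturbations. Benevieri, Calamai, Furi and Pera [3] treated Lipschitz perturbations.
- The latter authors proved Rabinowitz-type global alternatives for odd semisimple eigenvalues under compactness [4, 5], and for odd algebraic multiplicity in finite dimensions [6]. They give examples of failure at even multiplicity. Bifurcation from zero at odd algebraic multiplicity is classical [7].
- The pseudospectrum is the union of the spectra of all small linear perturbations [8]. This says where eigenvalues can occur, but not when real ones must occur.

These results give sufficient conditions for persistence, or enclosures. Theorem 1 determines exactly what can happen at each $\varepsilon$.

## 2. Results

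### The exact description

Assume that $A$ is unbounded, and give $D=\operatorname{Dom}A$ the graph norm. Let $Y$ be a Hilbert space with continuous inclusions $D\subset Y\subset H$, on which $\mathcal C$ acts isometrically. Typical choices are $H$, a form domain, or $D$. Give $S=\{\psi\in Y:\|\psi\|=1\}$ the metric of $Y$.

Let $I\subset\mathbb R$ be a nondegenerate closed interval whose endpoints, if any, are not in $\sigma(A)$. Assume that $E=\sigma(A)\cap I$ consists of isolated eigenvalues of finite multiplicity. If $I$ is unbounded, assume also that $D\hookrightarrow Y$ is compact.

Let $\mathcal F$ be the class of continuous real maps $f:S\to H$ such that
$$\|f(\psi)\|<\|\psi\|_Y\qquad(\psi\in S)$$
and such that $\{(A-z)^{-1}f(\psi)/\|\psi\|_Y:\psi\in S\}$ is precompact in $Y$ for some $z\notin\sigma(A)$. The last condition is automatic if $D\hookrightarrow Y$ is compact. Put
$$Z_\varepsilon(f)=\{\mu\in I:\ (1)\text{ has a real solution }(\mu,\psi)\}.$$

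Define
$$s(\mu)=\inf_{0\ne u\in D}\frac{\|(A-\mu)u\|}{\|u\|_Y},\qquad \Sigma_\varepsilon=\{\mu\in\mathbb R:s(\mu)<\varepsilon\}.$$
The function $s$ is Lipschitz, and equals $\|(A-\mu)^{-1}\|_{H\to Y}^{-1}$ off the spectrum. For $Y=H$, the set $\Sigma_\varepsilon\cap I$ is the part of the usual pseudospectrum lying in $I$.

An *odd component* is a bounded component $(a,b)$ of $\Sigma_\varepsilon$ that satisfies $[a,b]\subset I$ and contains an odd number of eigenvalues of $A$.

**Theorem 1.** *For every $\varepsilon>0$ and $Z\subset I$, the following are equivalent.*

1. *$Z=Z_\varepsilon(f)$ for some $f\in\mathcal F$.*
2. *$Z$ is closed, $Z\subset\Sigma_\varepsilon$, and $Z$ meets every odd component.*

*When these hold, $f$ can be chosen locally Lipschitz and gauge invariant, that is, $f(e^{i\alpha}\psi)=e^{i\alpha}f(\psi)$. It can also be chosen so that for $\mu\in I\setminus Z$ equation (1) has no solution at all, symmetric or not.*

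The implication 1⇒2 is a standard degree argument. The main new result is the converse: parity on the real pseudospectrum is the only obstruction. The map $f$ that we construct depends on $\varepsilon$ and $Z$.

**Corollary 2 (optimal threshold).** *Let $I$ be compact. Let $\varepsilon_*$ be the supremum of $\min\{s(a),s(b)\}$ over all $a<b$ in $I\setminus E$ that enclose an odd number of eigenvalues, with $\sup\emptyset=0$. For $\varepsilon>0$, equation (1) has a real solution with $\mu\in I$ for every $f\in\mathcal F$ if and only if $\varepsilon\le\varepsilon_*$.*

In particular, suppose $E=\{\mu_0\}$ with $\mu_0$ simple, as in [1], or of any odd multiplicity. Then
$$\varepsilon_*=\min\Big\{\max_{\mu\in I,\ \mu\le\mu_0}s(\mu),\ \max_{\mu\in I,\ \mu\ge\mu_0}s(\mu)\Big\}.$$
Only the resolvent on the real axis enters.

### The local theorem without compactness

Here we use the setting of [1]. The space $Y$ is any $\mathcal C$-invariant Banach space with continuous inclusions $\operatorname{Dom}A^n\subset Y\subset\operatorname{Dom}A^{n-1}$, and $A$ may be bounded.

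Let $\mu_0$ be an isolated real eigenvalue with algebraic multiplicity $m<\infty$, geometric multiplicity $g$, and largest Jordan block of size $k$. Let $S_0$ be the set of its real unit eigenvectors.

**Theorem 3.** *Let $f:Y\to\operatorname{Dom}A^{n-1}$ be real and Lipschitz near each point of $S_0$.*

*(a) If $m$ is odd, there are $r>0$ and a compact connected set of real solutions $(\varepsilon,\mu,\psi)$ on which $\varepsilon$ takes every value in $[-r,r]$ and*
$$|\mu-\mu_0|+\operatorname{dist}_Y(\psi,S_0)\le C|\varepsilon|^{1/k}. \tag{2}$$

*(b) Suppose that $m$ is even, $g$ is odd, and*
$$f(S_0)\cap\operatorname{Ran}(A-\mu_0)=\emptyset. \tag{3}$$
*Then, for all small $\varepsilon$ of at least one sign, there are two real solutions satisfying (2), with $\mu_-<\mu_0<\mu_+$.*

*(c) These statements are sharp. If $m$ is even, some real linear $f$ satisfying (3) gives no real eigenvalue near $\mu_0$ for any $\varepsilon>0$. If $m$ and $g$ are both even, this can be arranged for all $\varepsilon\neq0$. The exponent $1/k$ cannot be increased.*

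Part (a) extends the existence, reality and symmetry conclusions of [1] by a standard method. The uniqueness and expansion in [1] use simplicity and are not claimed here.

### The Gross–Pitaevskii equation

Let $O$ be an orthogonal involution of $\mathbb R^d$, and let $(\mathcal C\psi)(x)=\overline{\psi(Ox)}$. This includes full and partial $\mathcal{PT}$ symmetry.

**Theorem 4.** *Let $W\in L^\infty(\mathbb R^d;\mathbb C)$ tend to zero at infinity and satisfy $W(Ox)=\overline{W(x)}$. Let $2<p<\infty$, with $p<2d/(d-2)$ if $d\ge3$. Fix any $\varepsilon\in\mathbb R$. For every sufficiently large $j$ such that $\binom{j+d-1}{d-1}$ is odd, the equation*
$$(-\Delta+|x|^2+W)\psi-\varepsilon|\psi|^{p-2}\psi=\mu\psi,\qquad\|\psi\|_2=1$$
*has a real weak solution $(\mu_j,\psi_j)$, and $\mu_j-(2j+d)\to0$.*

By Kummer's theorem, the binomial coefficient is odd exactly when $j$ and $d-1$ have no binary digit 1 in common. So there are infinitely many solutions in every dimension.

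Neither $\varepsilon$ nor $W$ has to be small. The theorem covers the harmonic trap with Gaussian terms in [1, §5.2] and, after scaling, the model studied numerically in [1, Example 6.1]. For results at arbitrary mass in self-adjoint problems, see Galant and Weth [9] and Soave [10].

## 3. A degree lemma, and necessity in Theorem 1

For the lemma, let $X$ be a complex Banach space with a bounded antilinear involution $\mathcal C$. Let $A$ be a closed real operator in $X$ with domain $D$. Let $Y$ be a $\mathcal C$-invariant Banach space with continuous inclusions $D\subset Y\subset X$.

Suppose that $a,b\notin\sigma(A)$ and that $\sigma(A)\cap[a,b]$ consists of isolated eigenvalues of total multiplicity $m<\infty$. Their Riesz projection $P$ is real. Put
$$Q=1-P,\qquad R_\mu=(A|_{QX}-\mu)^{-1}Q .$$
The operators $R_\mu:X\to Y$ depend norm-continuously on $\mu\in[a,b]$.

Let $r>0$, and let $F:Y_{\mathbb R}\to X_{\mathbb R}$ be continuous and bounded on bounded sets. Assume one of the following:

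- **(i)** for some $z\notin\sigma(A)$, the map $(A-z)^{-1}F$ sends bounded sets to precompact subsets of $Y$;
- **(ii)** $F$ is Lipschitz and $r\operatorname{Lip}(F)\max_\mu\|R_\mu\|_{X\to Y}<1$.

For $|t|\le r$ and $\mu\in[a,b]$, the equation $(A-\mu)\psi=tF(\psi)$ is equivalent to
$$G_{t,\mu}(\psi):=Q\psi+(A-\mu)P\psi-t(P+R_\mu)F(\psi)=0. \tag{4}$$

In case (i), the map $(t,\mu,\psi)\mapsto\psi-G_{t,\mu}(\psi)$ is compact on bounded sets, because $R_\mu=(Q+(\mu-z)R_\mu)(A-z)^{-1}$. In case (ii), it is a finite-rank map plus a uniform contraction in $\psi$, and hence a strict set contraction.

In both cases Nussbaum's extension of the Leray–Schauder degree applies [11, §9]. We use its usual continuation principle: if a homotopy has no boundary zeros and has nonzero degree, then a compact connected set of zeros joins the two ends of the parameter interval.

**Lemma 5.** *Let $m$ be odd and let $|\cdot|$ be a continuous norm on $Y$. Suppose the set of solutions $(t,\mu,\psi)\in[-r,r]\times[a,b]\times Y_{\mathbb R}$ of (4) with $|\psi|=1$ is bounded and has no point with $\mu\in\{a,b\}$. Then it has a compact connected subset on which $t$ takes every value in $[-r,r]$.*

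*Proof.* We use Ize's method of complementing functions [7]; compare also the degree formula in [6]. For large $\rho$, the map
$$\Phi_t(\mu,\psi)=(|\psi|-1,\ G_{t,\mu}(\psi))$$
has no zero on the boundary of $(a,b)\times\{\|\psi\|_Y<\rho\}$. At $t=0$, its degree reduces to the Brouwer degree of
$$(\mu,\xi)\mapsto(|\xi|-1,\ (A-\mu)\xi),\qquad \xi\in PY_{\mathbb R}.$$

Choose $a<a'<b'<b$ with all $m$ eigenvalues in $(a',b')$, and put $p(\mu)=(\mu-a')(b'-\mu)$. Deform the first component through
$$(1-\tau)(|\xi|-1)+\tau p(\mu),\qquad 0\le\tau\le1.$$
At a zero with $\xi=0$ we have $p(\mu)\ge0$. At a zero with $\xi\ne0$, the number $\mu$ is an eigenvalue, so $p(\mu)>0$ and $|\xi|\le1$. Thus there are no boundary zeros when $\rho$ is large.

For $\tau=1$ the zeros are $(a',0)$ and $(b',0)$, with Jacobians $p'(\mu)\det(A|_{PY_{\mathbb R}}-\mu)$. Both are positive because $m$ is odd. The degree is therefore 2, and the continuation principle applies. ∎

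**Proof of 1⇒2 in Theorem 1.** Take $X=H$, and set $F(u)=\|u\|f(u/\|u\|)$ and $F(0)=0$. Then (i) holds, and $\|F(u)\|<\|u\|_Y$ for $u\ne0$. By homogeneity we may normalize solutions by $\|u\|_Y=1$.

If $(A-\mu)u=tF(u)$ with $|t|\le\varepsilon$ and $u\neq0$, then $s(\mu)<\varepsilon$. This proves $Z_\varepsilon(f)\subset\Sigma_\varepsilon$. It also excludes solutions at the endpoints of an odd component. Lemma 5, with $r=\varepsilon$ and $|\cdot|=\|\cdot\|_Y$, now gives a point of $Z_\varepsilon(f)$ in each odd component.

Finally, let $\mu_n\in Z_\varepsilon(f)$ converge, with solutions $\|u_n\|_Y=1$. Use (4) on a compact subinterval of $I$ containing the sequence. By compactness, a subsequence of $u_n$ converges in $Y$ to a nonzero solution. Hence $Z_\varepsilon(f)$ is closed. ∎

## 4. A linear family with prescribed singular set

In Sections 4 and 5 we work in the setting of Theorem 1 and fix a set $Z$ satisfying condition 2. We first realize $Z$ by a linear perturbation that depends on $\mu$. We then remove this dependence by recovering $\mu$ from $\psi$.

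The subspace $D_{\mathbb R}$ has infinite codimension in $H_{\mathbb R}$. Indeed, the range of a bounded operator between Banach spaces is closed if it has finite codimension. Since $D$ is dense, this would give $D=H$ and make $A$ bounded.

We can therefore choose inductively a dense sequence $(v_n)$ in $H_{\mathbb R}$ with $v_n\notin D_{\mathbb R}+\operatorname{span}_{\mathbb R}(v_1,\dots,v_{n-1})$. Its algebraic complex span $V$ satisfies
$$V\cap D=\{0\},\qquad V_{\mathbb R}\text{ is dense in }H_{\mathbb R}. \tag{5}$$

**Proposition 6.** *There is a locally Lipschitz family of real linear operators $K_\mu:Y\to H$, $\mu\in I$, such that:*

- *$\|K_\mu\|<\varepsilon$;*
- *for $\mu$ in any bounded set, the ranges lie in one finite-dimensional subspace of $V$;*
- *$\ker(A-\mu-K_\mu)\ne\{0\}$ if and only if $\mu\in Z$.*

*Proof.* Put $U=\Sigma_\varepsilon\cap I$.

**Step 1: signs.** Choose a locally constant function $e:I\setminus E\to\{\pm1\}$ that changes sign exactly at the eigenvalues of odd multiplicity.

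Let $J$ be a component of $I\setminus Z$. Then $e$ is constant on $J\setminus U$. To see this, take two points of $J\setminus U$. Every component of $\Sigma_\varepsilon$ between them misses $Z$, and so contains an even number of eigenvalues.

Call this constant $e_J$, taking $e_J=1$ if $J\subset U$. Define
$$h(\mu)=e_J\min\{1,\operatorname{dist}(\mu,Z)\}\quad(\mu\in J),\qquad h|_Z=0.$$
Then $h$ is Lipschitz with zero set $Z$, and $eh>0$ on $I\setminus U$. Consequently
$$T=E\cup\{\mu\in I\setminus E:e(\mu)h(\mu)\le0\}$$
is closed in $I$ and contained in $U$.

**Step 2: a path of approximate eigenvectors.** For $\mu\in I\setminus E$, consider the quadratic form
$$q_\mu(w)=\varepsilon^2\|(A-\mu)^{-1}w\|_Y^2-\|w\|^2.$$
If $\mu\in U\setminus E$, it takes a positive value. For real $w_1,w_2$ we have $q_\mu(w_1+iw_2)=q_\mu(w_1)+q_\mu(w_2)$. By density, $q_\mu$ is therefore positive at some vector of $V_{\mathbb R}$. The same vector works for nearby $\mu$.

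For each $\lambda\in E$, the range of $A-\lambda$ is closed and has finite codimension. Choose a $\mathcal C$-invariant complement $L_\lambda\subset V$ of this range, and a nonzero real vector $w_\lambda\in L_\lambda$. Then
$$\|(A-\mu)^{-1}w_\lambda\|_Y\to\infty\qquad(\mu\to\lambda). \tag{6}$$
Otherwise a weak limit $u$ would satisfy $(A-\lambda)u=w_\lambda$. Thus $q_\mu(w_\lambda)>0$ on a punctured neighbourhood of $\lambda$.

We can now divide each component of $U$ into a locally finite chain of compact intervals, with division points outside $E$, so that the following holds. On the $i$-th interval, one vector $w_i\in V_{\mathbb R}$ satisfies $q_\mu(w_i)>0$ for all $\mu\notin E$. Each interval contains at most one eigenvalue $\lambda$, and in that case $w_i=\pm w_\lambda$.

Choose the signs of the $w_i$ successively so that, at each division point $t$, the associated bilinear form satisfies $q_t(w_i,w_{i+1})\ge0$. Then $q_t$ is positive on the segment $[w_i,w_{i+1}]$. By compactness, so is $q_\mu$ for $\mu$ near $t$.

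Interpolate linearly in small disjoint neighbourhoods of the division points. This gives a locally Lipschitz map $w:U\to V_{\mathbb R}$, locally of finite-dimensional range, with $q_\mu(w(\mu))>0$ on $U\setminus E$. Near each $\lambda\in E$ it is constant and equal to $\pm w_\lambda$.

**Step 3: the family away from $E$.** We use the rank-one perturbation familiar from pseudospectral theory [8]. On $U\setminus E$ put
$$y(\mu)=(A-\mu)^{-1}w(\mu),\qquad B_\mu u=\frac{\langle u,y(\mu)\rangle_Y}{\|y(\mu)\|_Y^2}\,w(\mu).$$
Then $\|B_\mu\|<\varepsilon$. By (6), setting $B_\lambda=0$ for $\lambda\in E$ makes $B$ continuous on $U$. Off $E$, the operator $(A-\mu)^{-1}B_\mu$ is a rank-one projection. Hence $A-\mu-cB_\mu$ has a nonzero kernel exactly when $c=1$.

Choose a locally Lipschitz $\eta:U\to(0,1)$ with $(1+\eta(\mu))\|B_\mu\|<\varepsilon$. Choose a locally Lipschitz $\chi:I\to[0,1]$ that equals 1 on $T$ and has support in $U$. On $I\setminus E$ define
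$$c=\chi\,(1-\eta eh),\qquad K^0_\mu=c(\mu)B_\mu,$$
both being zero outside $U$. Then $0\le c\le1+\eta$ on $U\setminus E$, so $\|K^0_\mu\|<\varepsilon$. Since $1-c=(1-\chi)+\chi\eta eh$, we have
$$\operatorname{sign}(1-c)=\operatorname{sign}(eh)\quad\text{on }I\setminus E. \tag{7}$$
Thus $K^0$ has the required properties away from $E$.

**Step 4: modification near an eigenvalue.** Fix $\lambda\in E$, and write $L=L_\lambda$ and $g=\dim L$. Choose a bounded real operator $\Lambda:H\to L$ that maps $\ker(A-\lambda)$ isomorphically onto $L$. The operator $A-\lambda+\Lambda$ is injective and Fredholm of index zero, hence invertible. For $\mu$ near $\lambda$, put
$$J_\mu=(A-\mu+\Lambda)^{-1}|_L,\qquad M(\mu)=(A-\mu)J_\mu=1_L-\Lambda J_\mu .$$

The map $J_\mu$ is an isomorphism from $L$ onto $\{u\in D:(A-\mu)u\in L\}$. So, for every linear $K:Y\to L$,
$$\ker(A-\mu-K)=J_\mu\ker\big(M(\mu)-KJ_\mu\big). \tag{8}$$
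Also $M(\lambda)=0$, because $L\cap\operatorname{Ran}(A-\lambda)=\{0\}$.

By the Weinstein–Aronszajn formula [12, Chapter IV, §6], the order of the zero of
$$\det M(\mu)=\det\big(1-\Lambda(A+\Lambda-\mu)^{-1}\big)$$
at $\lambda$ equals the algebraic multiplicity of $\lambda$. Therefore $\operatorname{sign}\det M(\mu)=\kappa e(\mu)$ on a punctured neighbourhood of $\lambda$, for a constant $\kappa=\pm1$.

For small $\delta>0$, let $\mu_\pm=\lambda\pm\delta$ and
$$N_\pm=M(\mu_\pm)-K^0_{\mu_\pm}J_{\mu_\pm}.$$
At either point, $w\in L$, so $y=J_\mu\xi$ and $w=M\xi$ for some $\xi\in L$. It follows that $N_\pm=M(1-c\Pi)$, where $\Pi=\xi\langle J_\mu\,\cdot\,,y\rangle_Y/\|y\|_Y^2$ is a rank-one projection. By (7),
$$\operatorname{rank}N_\pm\ge g-1,\qquad\operatorname{sign}\det N_\pm=\kappa\operatorname{sign}h(\mu_\pm).$$

In a real orthonormal basis of $L$, the singular value decomposition therefore gives
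$$N_\pm=O_\pm\operatorname{diag}(d_1^\pm,\dots,d_g^\pm)\,O'_\pm,\qquad O_\pm,O'_\pm\in SO(g),$$
with $d_i^\pm>0$ for $i<g$ and $\operatorname{sign}d_g^\pm=\kappa\operatorname{sign}h(\mu_\pm)$.

We join $N_-$ to $N_+$ over $[\mu_-,\mu_+]$ as follows. Join the orthogonal factors by smooth paths in $SO(g)$, and interpolate $d_1,\dots,d_{g-1}$ linearly. Choose a positive affine function $\rho$ with $\kappa\rho(\mu_\pm)h(\mu_\pm)=d_g^\pm$. Let $d_g$ be $\kappa\rho h$ truncated to $[-r_\delta,r_\delta]$, where $r_\delta=\delta+\max\|N_\pm\|$.

The resulting real path $N(\mu)$ is Lipschitz, has norm at most $r_\delta$, and is singular exactly when $\mu\in Z$.

Let $K^1_\mu$ be the affine interpolation of $K^0_{\mu_-}$ and $K^0_{\mu_+}$. On $[\mu_-,\mu_+]$ define
$$K_\mu=K^1_\mu+\big(M(\mu)-K^1_\mu J_\mu-N(\mu)\big)(1-M(\mu))^{-1}\Lambda .$$
This family is real and Lipschitz, has range in $L$, and agrees with $K^0$ at $\mu_\pm$. Since $\Lambda J_\mu=1-M(\mu)$, it satisfies $M(\mu)-K_\mu J_\mu=N(\mu)$. By (8), $A-\mu-K_\mu$ has a nonzero kernel exactly when $\mu\in Z$.

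As $\delta\to0$, the operators $K^0_{\mu_\pm}$, $M(\mu)$ and $N(\mu)$ tend to zero uniformly, while $J_\mu:L\to Y$ stays bounded. Hence $\|K_\mu\|<\varepsilon$ for small $\delta$.

Make this modification on disjoint intervals around the points of the closed discrete set $E$, and put $K=K^0$ elsewhere. ∎

## 5. Eliminating the spectral parameter

**Proof of 2⇒1 in Theorem 1.** Extend $K$ to $\mathbb R$ by making it constant beyond each endpoint of $I$. Define
$$\Gamma=\{(\mu,\psi)\in\mathbb R\times(S\cap D):\ (A-\mu)\psi=\tau K_t\psi\text{ for some }\tau\in[0,1],\ |t-\mu|\le1\},$$
and let $S_1$ be its projection to $S$.

By (5), for $\psi\in S\cap D$,
$$(A-\mu)\psi\in V\ \text{ and }\ (A-\mu')\psi\in V\quad\Longrightarrow\quad\mu=\mu'. \tag{9}$$
Thus $\Gamma$ is the graph of a function $\mu=\ell(\psi)$ on $S_1$.

*The set $S_1$ is closed and $\ell$ is continuous.* Fix $z\notin\sigma(A)$ and put $R=(A-z)^{-1}$. If $(A-\mu)\psi=v$, then
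$$(\mu-z)R\psi=\psi-Rv. \tag{10}$$
Suppose that $\psi_n\to\psi$ in $S$ and that $(A-\mu_n)\psi_n$ is bounded in $H$. Since $R\psi\ne0$, identity (10) shows that $(\mu_n)$ is bounded.

For $(\mu_n,\psi_n)\in\Gamma$, every subsequence therefore has a further subsequence along which $\mu_n$, $t_n$ and $\tau_n$ converge. Since $A$ is closed, the limit lies in $\Gamma$. Together with (9), this proves both assertions.

*The function $\ell$ is locally Lipschitz.* Fix $\psi_0\in S_1$. Take $(\mu,\psi),(\mu',\psi')\in\Gamma$ with $\psi,\psi'$ near $\psi_0$. The corresponding vectors $v,v'$ lie in a fixed finite-dimensional space $V_0\subset V$. Subtracting the identities (10) gives
$$(\mu-\mu')R\psi+R(v-v')=\big(1-(\mu'-z)R\big)(\psi-\psi').$$
By (5), $\operatorname{dist}(R\psi_0,RV_0)>0$. Hence $|\mu-\mu'|\le C\|\psi-\psi'\|_Y$ near $\psi_0$.

*Extension of $\ell$.* Extend $\ell$ to a locally Lipschitz function $S\to\mathbb R$, using McShane's extension locally and a locally Lipschitz partition of unity.

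The compact group generated by $\mathcal C$ and the phases $e^{i\alpha}$ acts isometrically on $S$. It preserves $S_1$ and $\ell|_{S_1}$. Averaging over this group makes the extension invariant. The average is still locally Lipschitz, because the orbits are compact.

*Definition of $f$.* Let $S_2$ be the set of $\psi\in S\cap D$ such that
$$(A-\mu)\psi=\tau K_{\ell(\psi)}\psi$$
for some $\tau\in[0,1]$ and some real $\mu$ with $|\mu-\ell(\psi)|\ge1$. This set is invariant under the group. It is closed by the argument following (10), and it is disjoint from $S_1$ by (9).

Put $\delta_i(\psi)=\min\{1,\operatorname{dist}_Y(\psi,S_i)\}$ and $\theta=\delta_2/(\delta_1+\delta_2)$. Then $\theta$ is invariant and locally Lipschitz. It equals 1 on $S_1$ and 0 on $S_2$. Define
$$f(\psi)=\varepsilon^{-1}\theta(\psi)\,K_{\ell(\psi)}\psi .$$

This map is real, gauge invariant and locally Lipschitz, and $\|f(\psi)\|<\|\psi\|_Y$. If $I$ is bounded, its range is finite-dimensional. If $I$ is unbounded, $D\hookrightarrow Y$ is compact. In both cases $f\in\mathcal F$.

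*The solutions.* Let $(\mu,\psi)$ solve (1) with $\mu\in\mathbb R$, where $\psi$ need not be real. Suppose $|\mu-\ell(\psi)|\ge1$. Then $\psi\in S_2$, so $\theta(\psi)=0$ and $(A-\mu)\psi=0$. This puts $\psi$ in $S_1$, a contradiction.

Therefore $|\mu-\ell(\psi)|<1$, and so $(\mu,\psi)\in\Gamma$. It follows that $\ell(\psi)=\mu$, that $\theta(\psi)=1$, and that
$$(A-\mu-K_\mu)\psi=0.$$

Conversely, every unit vector $\psi$ in this kernel has $(\mu,\psi)\in\Gamma$, and hence solves (1). The kernel is $\mathcal C$-invariant, so it contains a real unit vector whenever it is nonzero. Proposition 6 now gives all the assertions of Theorem 1. ∎

**Proof of Corollary 2.** By Theorem 1 with $Z=\emptyset$, every $f\in\mathcal F$ has a real solution with $\mu\in I$ exactly when an odd component exists.

The endpoints of an odd component form a pair as in the corollary, with $s(a)=s(b)=\varepsilon$. Conversely, suppose such a pair has $s(a),s(b)\ge\varepsilon$. The eigenvalues in $(a,b)$ are then distributed among components of $\Sigma_\varepsilon$ contained in $(a,b)$, and one of these must be odd.

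Finally, a positive supremum $\varepsilon_*$ is attained, since $I$ is compact and $s$ is continuous and vanishes on $E$. ∎

## 6. Proof of Theorem 3

Regard $A$ as an operator in $X=\operatorname{Dom}A^{n-1}$ with domain $\operatorname{Dom}A^n$. This changes neither its spectrum nor its root vectors. Since $S_0$ is compact, multiplying $f$ by a Lipschitz cutoff gives a bounded Lipschitz map $F:Y_{\mathbb R}\to X_{\mathbb R}$ that equals $f$ near $S_0$.

Choose $a<\mu_0<b$ with no other spectrum in $[a,b]$, and use the notation of Section 3. Put $N=(A-\mu_0)P$ and $\lambda=\mu-\mu_0$.

Suppose that $\psi$ is real, $\|\psi\|\le1$, $\mu\in[a,b]$, and $(A-\mu)\psi=\varepsilon v$ with $v$ in a fixed bounded subset of $X$. Then
$$\|Q\psi\|_Y\le C|\varepsilon|,\qquad\|P\psi\|_Y\le C,\qquad\|(N-\lambda)P\psi\|\le C|\varepsilon|. \tag{11}$$

If $\|\psi\|=1$ and $\varepsilon$ is small, then $\|P\psi\|\ge1/2$. Since
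$$\lambda^kP\psi=(\lambda^{k-1}+\lambda^{k-2}N+\dots+N^{k-1})(\lambda-N)P\psi,$$
we get $|\lambda|^k\le C|\varepsilon|$. Hence $\|NP\psi\|\le C|\varepsilon|^{1/k}$. As $PX$ is finite-dimensional, (2) follows. In particular, $F(\psi)=f(\psi)$ and $\mu\notin\{a,b\}$ for small $\varepsilon$.

**(a)** Apply Lemma 5 in case (ii), with $r$ small and $|\cdot|=\|\cdot\|$.

**(b)** Let $\Omega=\{\psi\in Y_{\mathbb R}:\|\psi\|<1,\ \|\psi\|_Y<\rho\}$. For large $\rho$, (11) shows that any zero of $G_{\varepsilon,\mu}$ on $\partial\Omega$ has $\|\psi\|=1$. Write $d(\varepsilon,\mu)=\deg(G_{\varepsilon,\mu},\Omega,0)$. Deforming a small $\varepsilon$ to zero gives
$$d(\varepsilon,a)=1,\qquad d(\varepsilon,b)=(-1)^m=1.$$

Let $\pi$ be a real projection in $X$ of rank $g$, with range in $PX$ and kernel $\operatorname{Ran}(A-\mu_0)$. By (3), $\pi f$ does not vanish near $S_0$.

At $\mu=\mu_0$, deform $F$ linearly to $\pi F$. A boundary zero during this deformation would satisfy both (2) and $\varepsilon\pi f(\psi)=0$. This is impossible for small $\varepsilon\ne0$. Thus $d(\varepsilon,\mu_0)$ is defined, depends only on the sign of $\varepsilon$, and equals the degree of
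$$\widetilde G_\varepsilon(\psi)=Q\psi+N\psi-\varepsilon\pi F(\psi).$$

Since $\pi(Q+N)=0$, we have $\widetilde G_{-\varepsilon}=(1-2\pi)\widetilde G_\varepsilon$. Therefore
$$d(-\varepsilon,\mu_0)=(-1)^g\,d(\varepsilon,\mu_0)=-d(\varepsilon,\mu_0).$$
For at least one sign of $\varepsilon$, this degree differs from 1. Homotopy invariance then forces a boundary zero with $\mu\in(a,\mu_0)$ and another with $\mu\in(\mu_0,b)$.

**(c)** Choose a real Jordan basis of $PH$. Let the $i$-th chain have length $k_i$, eigenvector $x_i$ and last vector $y_i$. Given an invertible real $g\times g$ matrix $\beta$, define a linear map by $fx_j=\sum_i\beta_{ij}y_i$, with $f=0$ on the other basis vectors and on $QH$.

This map satisfies (3). Solving along the chains shows that the eigenvalues $\mu_0+\lambda\in[a,b]$ of $A-\varepsilon f$ are given by
$$\det\big(\operatorname{diag}(\lambda^{k_i})+\varepsilon\beta\big)=0.$$

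If $\beta$ is a signed cyclic permutation matrix of determinant 1, the left side is $\lambda^m+\varepsilon^g$. It has no real zero when $m$ is even and $\varepsilon>0$.

If $m$ and $g$ are both even, the chains can be grouped into pairs whose lengths have equal parity. Take $\beta$ to be a rotation by a right angle on each pair. The determinant is then a product of factors $\lambda^{k_i+k_j}+\varepsilon^2$, which are positive for $\varepsilon\neq0$.

Finally, take the constant map $f=y_i$ with $k_i=k$. For $\varepsilon\ne0$, every solution with $\mu\in[a,b]$ has $\lambda\neq0$ and $\psi=\varepsilon(N-\lambda)^{-1}y_i$. The condition $\|\psi\|=1$ forces $|\lambda|\asymp|\varepsilon|^{1/k}$. ∎

## 7. Proof of Theorem 4

The operator $A=-\Delta+|x|^2$ has eigenvalues $\lambda_i=2i+d$ of multiplicity $\binom{i+d-1}{d-1}$. Let $\Pi_i$ be its spectral projections. For the stated range of $p$, Koch and Tataru [13, Corollary 3.2] prove
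$$\|\Pi_iu\|_p\le C\lambda_i^{-\delta}\|u\|_2\quad\text{for some }\delta>0.$$
The one exponent omitted there, $p=2(d+3)/(d+1)$, follows by Hölder interpolation.

Fix $j$. Let $Y$ be the form domain of $A$ and $X$ its dual, with the norms
$$\|u\|_Y^2=\sum_i(1+2|i-j|)\|\Pi_iu\|_2^2,\qquad\|u\|_X^2=\sum_i\frac{\|\Pi_iu\|_2^2}{1+2|i-j|}.$$
Then $A$ is closed in $X$ with domain $Y$. Cauchy–Schwarz and duality give
$$\|u\|_p\le\eta_j\|u\|_Y,\qquad\|v\|_X\le\eta_j\|v\|_{p'},\qquad\eta_j^2=C^2\sum_i\frac{\lambda_i^{-2\delta}}{1+2|i-j|}.$$
We may assume $\delta<1/2$. Splitting the sum at $j/2$ and $2j$ gives $\eta_j^2=O(j^{-2\delta}\log j)$, so $\eta_j\to0$.

Put $F_0(\psi)=-W\psi+\varepsilon|\psi|^{p-2}\psi$. This real map $Y\to X$ is continuous and compact on bounded sets, because $Y$ embeds compactly in $L^2$ and in $L^p$.

Given $\gamma>0$, write $W=W_1+W_2$, with $W_1$ bounded and compactly supported and $\|W_2\|_\infty\le\gamma$. Then
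$$\kappa_j:=\sup_{\|\psi\|_Y\le3}\|F_0(\psi)\|_X\le3\gamma+3\eta_j^2\|W_1\|_{p/(p-2)}+3^{p-1}|\varepsilon|\eta_j^p .$$
Since $\gamma$ is arbitrary, $\kappa_j\to0$.

Let $F(\psi)=\chi(\|\psi\|_Y)F_0(\psi)$, where $\chi$ is continuous, $0\le\chi\le1$, $\chi=1$ on $[0,2]$, and $\chi=0$ on $[3,\infty)$. Apply Section 3 with $[a,b]=[\lambda_j-1,\lambda_j+1]$ and $r=1$. Here $P=\Pi_j$ and
$$\|R_\mu\|_{X\to Y}\le\sup_{n\ge1}\frac{2n+1}{2n-1}=3.$$

Any solution of $(A-\mu)\psi=tF(\psi)$ with $|t|\le1$, $\mu\in[a,b]$ and $\|\psi\|_2=1$ satisfies
$$\|Q\psi\|_Y\le3\kappa_j,\qquad|\mu-\lambda_j|\,\|P\psi\|_2\le\kappa_j,\qquad 1-3\kappa_j\le\|P\psi\|_2=\|P\psi\|_Y\le1.$$
Once $\kappa_j<1/6$, these bounds give $\|\psi\|_Y<2$ and $|\mu-\lambda_j|\le2\kappa_j<1$.

If $\Pi_j$ has odd rank, Lemma 5 provides a real solution at $t=1$. The cutoff equals 1 there, so it solves the original equation. ∎

## 8. Two examples

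**Theorem 1 has no analogue for linear perturbations.** Let $Y=H$, and let $\mu_0$ have two Jordan blocks, of sizes 2 and 1. Then $s(\mu)\asymp|\mu-\mu_0|^2$ near $\mu_0$. By Theorem 1, for each small $\varepsilon>0$ some gauge-invariant $f\in\mathcal F$ leaves no real eigenvalue within $c\varepsilon^{1/2}$ of $\mu_0$.

Now let $f$ be real and linear with $\|f\|\le1$. Riesz reduction gives a real $3\times3$ matrix $\mu_0+N+O(\varepsilon)$, with $N$ nilpotent of rank one. In $\lambda=\mu-\mu_0$, its characteristic polynomial is
$$\lambda^3+a_1\lambda^2+a_2\lambda+a_3,\qquad a_1=O(\varepsilon),\quad a_3=O(\varepsilon^2).$$
By Chebyshev's extremal theorem, the odd part has modulus at least $\rho^3/4$ somewhere in $[-\rho,\rho]$. For $\rho=C\varepsilon^{2/3}$ with $C$ large, this exceeds the even part, so the polynomial changes sign. Every such linear perturbation therefore leaves a real eigenvalue within $C\varepsilon^{2/3}$ of $\mu_0$, which is much closer.

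**The imaginary cubic oscillator.** Let $A=-\partial_x^2+ix^3$, $\mathcal C=\mathcal{PT}$, $Y=H=L^2(\mathbb R)$ and $I=\mathbb R$. This operator has compact resolvent and infinitely many eigenvalues, all positive [14]. For $\mu>0$ and $\varphi(x)=\exp(-x^4/(8\sqrt\mu))$,
$$(A-\mu)\big(e^{-i\sqrt\mu x}\varphi\big)=-e^{-i\sqrt\mu x}\varphi''.$$
Scaling gives $s(\mu)=O(\mu^{-1/4})$ as $\mu\to+\infty$. So $\Sigma_\varepsilon$ contains a half-line and has only finitely many odd components.

By Theorem 1, for every $\varepsilon>0$ there is a locally Lipschitz, gauge-invariant, $\mathcal{PT}$-symmetric $f$ with $\|f(\psi)\|<1$ for which (1) has only finitely many real eigenvalues.
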